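\documentclass[sigconf,nonacm]{acmart}

\usepackage{mathtools}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Exact Preservation Theorems for Factor Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\AtEndPreamble{
    \theoremstyle{acmdefinition}
    \newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\begin{abstract}
When does the run of a finite-state transducer on a uniformly recurrent word $x$ inherit uniform factor frequencies from $x$? Boshernitzan's condition is known to be sufficient. We give a necessary and sufficient condition for all words of linear complexity: frequencies are lost exactly when the states can be split into two classes, consistently along the factors of $x$, outside a set of factors whose frequencies are summable. The underlying theorem characterises ergodicity in all minimal shifts of linear complexity, and it fails at every faster rate of growth. We also prove that all transducers preserve frequencies on all Arnoux-Rauzy words, and on all words of complexity below $(2-\delta)n$, where the constant $2$ is optimal. Finally, we show that closed forms for existing uniform output frequencies can be computed for dendric words, but not in general.
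\end{abstract}

\maketitle

\section{Introduction}

Codings of rotations, interval exchanges, and primitive substitutions give rise to words with very few factors: the number $P_x(n)$ of factors of length $n$ grows only linearly. Such words tend to be statistically regular, in that every factor has a frequency. One bit of memory can destroy this regularity. Veech \cite{veech} coded an irrational rotation by an interval, and found that the parity of the number of visits to the interval need not have a limiting distribution.

Berth\'e, Goulet-Ouellet, Karimov, Perrin, and Vahanwala \cite{source} recently asked what structure on a word $x$ rules this out. Let us call a transducer $\A$ \emph{safe} for $x$ if its run on $x$ has uniform factor frequencies, in which case so does the output $\A(x)$. Call $x$ \emph{stable} if every transducer is safe for it. The main theorem of \cite{source} shows that \emph{Boshernitzan's condition}, or \emph{Condition (B)}, a lower bound on the frequencies of the rarest factors, implies stability. We take up three questions that this leaves open. The second and third are raised in \cite[Sec.~8]{source}.
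\begin{enumerate}
\item Exactly when is a transducer safe for a word?
\item Can a word be stable without satisfying Condition (B)?
\item If the frequencies of $x$ have effective closed forms, do those of $\A(x)$?
\end{enumerate}

Our main result answers the first question for all uniformly recurrent words of linear complexity. For a long factor $u$, let $I(u)$ be the set of states in which $\A$ finishes reading $u$ infinitely often. This set does not change when $u$ is extended to the left, and it is moved bijectively by the transitions when $u$ is extended to the right. Now try to select a part $S(u)$ of every $I(u)$ so that the same two rules hold. Unless we select nothing or everything, the rules will be broken at some factors, which we call \emph{defects}. We prove that \emph{$\A$ is unsafe for $x$ if and only if there is a non-trivial selection for which the sum of the frequencies of all defects, over all lengths, is finite} (Thm.~\ref{thm:main}).

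The counterexamples of Veech and Sataev \cite{sataev}, like the non-ergodic flows of Masur and Smillie \cite{masur-smillie}, are built by making a sequence of corrections of summable size. Our theorem says that in linear complexity there is no other mechanism. It is a case of a statement about arbitrary invariant measures (Thm.~\ref{thm:dictionary}), which characterises ergodicity already for the one-state automaton, and so applies to the codings of minimal interval exchanges. The restriction to linear complexity cannot be relaxed in that statement (Prop.~\ref{prop:sharp}).

What is the content of such a criterion? Any invariant set is approximated by cylinders, and the errors are summable along a sufficiently sparse sequence of lengths. The point is that they can be made summable along \emph{all} lengths. We obtain this by letting a factor grow randomly at both ends, and applying Sonin's theorem on barriers for martingales \cite{sonin87,sonin96}, which comes from the theory of inhomogeneous Markov chains. The closest earlier results are of two kinds. Necessary and sufficient summability conditions are known for abelian step cocycles over rotations \cite{guenais-parreau} and for flows on two slit tori \cite{cheung-eskin}. For Bratteli diagrams of finite rank, there are criteria that quantify over telescopings of the diagram \cite{bkms,bkk}. Colourings of Rauzy graphs by ergodic measures also appear in \cite{damron-fickenscher}.

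The answer to the second question is yes. Condition (B) holds for almost all Arnoux-Rauzy words \cite{damanik-lenz}. We prove that \emph{all} of them, over any alphabet, are stable (Thm.~\ref{thm:ar}), although their rarest factors can be as rare as we please. We also find where instability begins. Boshernitzan \cite{bosh84} showed that $\limsup P_x(n)/n<3$ forces a uniformly recurrent word to have uniform frequencies. For stability the constant is $2$ (Thm.~\ref{thm:threshold}), and every automaton that ever destroys frequencies does so on a word of complexity at most $2n+O(1)$ (Thm.~\ref{thm:automata}).

The answer to the third question is yes for dendric words and safe transducers (Thm.~\ref{thm:closed}). This covers all transducers on Sturmian and Arnoux-Rauzy words, whereas \cite{source} treats permutation transducers on Sturmian words. In general the answer is no, even under Condition (B) (Thm.~\ref{thm:no-closed}). Safety for a whole $S$-adic family is undecidable as well (Thm.~\ref{thm:undecidable}). Table~\ref{tab:summary} collects the preservation results.

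\begin{table}
\caption{Safe automata, for uniformly recurrent inputs with uniform frequencies.}
\label{tab:summary}
\small
\begin{tabular}{lll}
\toprule
Input & Safe automata & \\
\midrule
Linear complexity & No summable splitting & Thm.~\ref{thm:main}\\
Arnoux-Rauzy & All & Thm.~\ref{thm:ar}\\
$\limsup P_x(n)/n<2$ & All & Thm.~\ref{thm:threshold}\\
All inputs, any prefix & No free counter & Thm.~\ref{thm:automata}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Notation and Terminology}

We mostly keep the notation of \cite{source}. Words are over a finite alphabet $\Sigma$, and $x(i,j)=x(i)\cdots x(j-1)$. We write $\Lang$ for the set of factors of the word $x$ under discussion, $\Lang_n$ for those of length $n$, and $P_x(n)=|\Lang_n|$. The word $x$ is \emph{aperiodic} if it is not ultimately periodic, and \emph{uniformly recurrent} if every factor occurs with bounded gaps. It is \emph{effectively} so if moreover $x$ and $n\mapsto\Lang_n$ are computable. It has \emph{uniform frequencies} if for every $u$, the proportion of positions in $[k,k+N)$ at which $u$ occurs tends to a limit $f_x(u)$ as $N\to\infty$, uniformly in $k$.

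Let $x$ be uniformly recurrent. A factor $u$ is \emph{right special} if $ub\in\Lang$ for at least two letters $b$, and \emph{left special} factors are defined symmetrically. There are at most $P_x(n+1)-P_x(n)$ of each kind in $\Lang_n$. We say that $x$ has \emph{linear complexity} if $P_x(n)=O(n)$. By a theorem of Cassaigne \cite{cassaigne}, the differences $P_x(n+1)-P_x(n)$ are then bounded.

The \emph{Rauzy graph} $\Gamma_n$ has vertex set $\Lang_n$, and each $w\in\Lang_{n+1}$ is an edge from its prefix to its suffix. It is strongly connected. A \emph{return word} to $w$ is a word $v$ such that $wv\in\Lang$ has exactly two occurrences of $w$, as a prefix and as a suffix. Distinct return words to $w$ do not commute, since neither is a prefix of the other.

All automata and transducers are deterministic. We write $q\cdot u$ for the state reached from $q$ by reading $u$, and $q_n$ for the state reached after reading $x(0,n)$. The \emph{run} of $\A$ on $x$ is the word $(q_n,x(n))_{n\ge0}$. The output $\A(x)$ is the image of the run under a substitution, so safety depends only on the underlying automaton.

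\subsection{Shift Spaces and Measures}

A uniformly recurrent word $x$ defines the minimal shift $(X,T)$ of two-sided words whose factors lie in $\Lang$. For an invariant probability measure $\mu$ on $X$, we write $\mu(u)$ for the measure of a cylinder defined by $u$. This is positive for all $u\in\Lang$. The word $x$ has uniform frequencies if and only if $X$ is uniquely ergodic, and then $\mu(u)=f_x(u)$. Condition (B) requires an invariant measure with
\[
\limsup_{n\to\infty}\; n\cdot\min_{u\in\Lang_n}\mu(u)>0 .
\]
It implies unique ergodicity \cite{bosh92} and stability \cite[Sec.~7]{source}.

\subsection{Runs as Finite Covers}

Fix an automaton $\A$ and a uniformly recurrent word $x$. The run has a uniformly recurrent suffix (\cite{pritykin}, \cite[Sec.~5]{source}), which defines a minimal shift $Y$. We describe $Y$ as a finite cover of $X$, a variant of the skew products of \cite{density,source}. For $u\in\Lang$, let $I(u)$ be the set of states $q$ such that $x(n-|u|,n)=u$ and $q_n=q$ for infinitely many $n$.

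\begin{lemma}
\label{lem:cover}
There are $r\ge1$ and $n_0$ such that for all $u\in\Lang$ with $|u|\ge n_0$, we have $|I(u)|=r$ and
\[
I(au)=I(u),\qquad I(ub)=I(u)\cdot b
\]
whenever $au\in\Lang$, respectively $ub\in\Lang$. The return words to $u$ permute $I(u)$, and generate a transitive group.
\end{lemma}
\begin{proof}
We always have $I(au)\subseteq I(u)$ and $I(ub)\subseteq I(u)\cdot b$, so extending $u$ cannot increase $|I(u)|$. Let $r$ be the least value of $|I(u)|$. Every sufficiently long factor contains a factor that attains it, and for such long factors the inclusions are equalities. The run visits all states of $I(u)$ at the ends of occurrences of $u$, and it passes from one occurrence to the next by reading a return word.
\end{proof}

Define
\[
\hat X=\{(z,q)\mid z\in X,\ q\in I(z(-n_0,0))\},
\]
with the map $\hat T(z,q)=(Tz,\,q\cdot z(0))$. By Lem.~\ref{lem:cover}, $\hat T$ is a homeomorphism, and the state at time $0$ determines the states at all other times. Recording the input and the state at time $0$ is thus a conjugacy from $Y$ onto $\hat X$. In particular, $\hat X$ is minimal.

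For $|u|\ge n_0$ and $q\in I(u)$, the \emph{cylinder} $[u,q]$ is the set of $(z,q)\in\hat X$ with $z(-|u|,0)=u$. We have
\begin{equation}
\label{eq:split}
[u,q]=\bigsqcup_a\,[au,q],\qquad \hat T[u,q]=\bigsqcup_b\,[ub,q\cdot b].
\end{equation}
An invariant measure $\mu$ on $X$ lifts to the invariant measure $\hat\mu$ that is uniform on the fibres, so $\hat\mu[u,q]=\mu(u)/r$. Every clopen set becomes a union of cylinders after applying a large power of $\hat T$. Hence \emph{every $\hat T$-invariant set can be approximated in measure by unions of cylinders}.

\begin{lemma}
\label{lem:safe}
Suppose $X$ is uniquely ergodic, with invariant measure $\mu$. Then $\A$ is safe for $x$ if and only if $\hat\mu$ is ergodic.
\end{lemma}
\begin{proof}
Any invariant measure on $\hat X$ projects to $\mu$, and so is at most $r\hat\mu$. If $\hat\mu$ is ergodic, such a measure must equal $\hat\mu$. The converse is clear.
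\end{proof}

Suppose a transducer $\A$ is safe for $x$, and $\A(x)$ is infinite. Let $h(z,q)$ be the length of the word printed on reading $z(0)$ in state $q$. Let $h_v(z,q)$ count the occurrences of $v$ in the output from $(z,q)$ that begin within that word. Both functions are locally constant, because transitions with non-empty output occur with bounded gaps. By unique ergodicity, $\A(x)$ has uniform frequencies, given by
\begin{equation}
\label{eq:output}
f_{\A(x)}(v)=\frac{\int h_v\,d\hat\mu}{\int h\,d\hat\mu}.
\end{equation}

\section{Barriers for Martingales}

The following lemma is due to Sonin \cite{sonin87,sonin96}. We include a proof for completeness.

\begin{lemma}[Sonin]
\label{lem:barrier}
Let $(M_n)$ be a martingale with values in $[0,1]$, such that each $M_n$ takes at most $N$ values. There are numbers $d_n\in(1/3,2/3)$ for which the crossing probabilities
\[
c_n=\Prob\big(\{M_n>d_n\}\,\triangle\,\{M_{n+1}>d_{n+1}\}\big)
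\]
have a finite sum.
\end{lemma}
\begin{proof}
Let $e_n=\E(M_{n+1}-M_n)^2$, so that $\sum_n e_n\le1$. For $\ell>0$, a function $\chi\in C^2$, and $m\le n$, Chebyshev's inequality and Taylor's formula give
\begin{gather}
\Prob(|M_{n+1}-M_n|\ge\ell)\le e_n/\ell^2,\label{eq:jump}\\
|\E\chi(M_n)-\E\chi(M_m)|\le\tfrac12\|\chi''\|_\infty\sum_{m\le i<n}e_i.\label{eq:taylor}
\end{gather}
We prove the following claim by induction on $N$, and then apply it to $J=(1/3,2/3)$.

\emph{Let $J$ be an open interval of length $8\ell$. Let $W$ be a finite or infinite interval of times at which $M_n$ takes at most $N$ values in $J$. Then there are $d_n\in J$ with $\sum c_n\le C(N,\ell)\sum e_n$, where both sums range over the $n$ with $n,n+1\in W$.}

For $N=0$, let $d_n$ be the midpoint of $J$ and use \eqref{eq:jump}. Let $N\ge1$, and translate so that $J=(-4\ell,4\ell)$. We use bump functions $\chi$ with values in $[0,1]$ and $\frac12\|\chi''\|_\infty\le K$, where $K$ depends only on $\ell$.

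Divide $W$ into phases as follows. If a phase begins at time $m$, let $p=\Prob(|M_m|<3\ell)$. The next phase begins at the least $m'>m$ with
\[
\sum_{m\le i<m'}e_i\ge\frac{p}{KN},
\]
if there is such a time in $W$.

\emph{Within a phase.} If $p=0$, the phase consists of the time $m$ alone, and we set $d_m=0$. Otherwise, some value $s$ with $|s|<3\ell$ has $\Prob(M_m=s)\ge p/N$. By symmetry, assume $s\ge0$, and let $J'=(-\ell,-\ell/2)$. Take $\chi$ with $\chi(s)=1$ that vanishes outside $(s-\ell/2,s+\ell/2)$, an interval contained in $J\setminus J'$. By \eqref{eq:taylor}, $\E\chi(M_n)>0$ throughout the phase. So $M_n$ takes at most $N-1$ values in $J'$. The induction hypothesis gives thresholds in $J'$ with the required bound for the steps within the phase.

\emph{Between phases.} Let $n=m'-1$. We have $|d_n|,|d_{n+1}|<\ell$, so a crossing requires $|M_n|\le2\ell$ or a jump of size at least $\ell$. Apply \eqref{eq:taylor} to a bump function that is $1$ on $[-2\ell,2\ell]$ and $0$ outside $(-3\ell,3\ell)$. Together with \eqref{eq:jump}, this gives
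\[
c_n\le p+K\sum_{m\le i<n}e_i+\frac{e_n}{\ell^2}\le\Big(KN+K+\frac1{\ell^2}\Big)\sum_{m\le i<m'}e_i .
\]
Summing over the phases proves the claim.
\end{proof}

\section{Preservation in Linear Complexity}

Fix a uniformly recurrent word $x$, an automaton $\A$, and an invariant measure $\mu$ on $X$.

\begin{definition}
A \emph{selection} $S$ assigns a subset $S(u)\subseteq I(u)$ to every $u\in\Lang$ with $|u|\ge n_0$. A factor $w=au=u'b$, where $a,b$ are letters and $|w|>n_0$, is a \emph{defect} of $S$ if
\[
S(w)\ne S(u)\quad\text{or}\quad S(w)\ne S(u')\cdot b .
\]
The \emph{cost} of $S$ is the sum of $\mu(w)$ over all defects $w$. Its \emph{density} is
\[
\lim_{n\to\infty}\frac1r\sum_{u\in\Lang_n}\mu(u)\,|S(u)| .
\]
\end{definition}

We shall see that the density exists whenever the cost is finite. Here is our main result.

\begin{theorem}
\label{thm:main}
Let $x$ be a uniformly recurrent word of linear complexity with uniform frequencies. An automaton is safe for $x$ if and only if every selection of finite cost has density $0$ or $1$.
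\end{theorem}

To a selection $S$ we associate the clopen sets
\[
A_n(S)=\{(z,q)\in\hat X\mid q\in S(z(-n,0))\}.
\]
The density of $S$ is the limit of $\hat\mu(A_n(S))$. By Lem.~\ref{lem:safe}, Thm.~\ref{thm:main} thus follows from the next theorem, which does not assume unique ergodicity.

\begin{theorem}
\label{thm:dictionary}
Let $x$ be uniformly recurrent, and let $\mu$ be any invariant measure on $X$.
\begin{enumerate}
\item If $S$ has finite cost, then $A_n(S)$ converges in measure to a $\hat T$-invariant set.
\item If $x$ has linear complexity, then every $\hat T$-invariant set is the limit of $A_n(S)$ for some selection $S$ of finite cost.
\end{enumerate}
\end{theorem}
\begin{proof}
For item (1), write $A_n=A_n(S)$. If $z(-n-1,0)$ is not a defect, then $A_n$, $A_{n+1}$, and $\hat TA_n$ have the same fibre over $z$. So $\hat\mu(A_n\triangle A_{n+1})$ and $\hat\mu(\hat TA_n\triangle A_{n+1})$ are both at most the total measure of the defects of length $n+1$. These bounds are summable. Hence $(A_n)$ converges, and its limit is invariant.

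For item (2), we may assume that $x$ is aperiodic, since otherwise $\hat X$ is a single periodic orbit. Let $A$ be invariant, and define
\[
g(u,q)=\frac{\hat\mu(A\cap[u,q])}{\hat\mu[u,q]} .
\]
By \eqref{eq:split} and the invariance of $A$, we have
\begin{equation}
\label{eq:harmonic}
g(u,q)=\sum_a\frac{\mu(au)}{\mu(u)}\,g(au,q)=\sum_b\frac{\mu(ub)}{\mu(u)}\,g(ub,q\cdot b).
\end{equation}

\emph{A martingale.} Consider the Markov chain $(U_n,Q_n)_{n\ge n_0}$ that starts at $(u,q)$, where $|u|=n_0$, with probability $\mu(u)/r$. From $(u,q)$, it moves to $(au,q)$ with probability $\mu(au)/(2\mu(u))$, and to $(ub,q\cdot b)$ with probability $\mu(ub)/(2\mu(u))$. By induction, it is at $(u,q)$ at time $|u|$ with probability $\mu(u)/r$. By \eqref{eq:harmonic}, $M_n=g(U_n,Q_n)$ is a martingale.

\emph{It takes few values.} Let $ub=au'$ be an edge of $\Gamma_n$ such that $u$ is not right special and $u'$ is not left special. Both sums in \eqref{eq:harmonic} then reduce to one term, and
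\[
g(u,q)=g(ub,q\cdot b)=g(u',q\cdot b).
\]
So $g(u,\cdot)$ and $g(u',\cdot)$ take the same values. Starting from any vertex, follow $\Gamma_n$ until the current vertex is right special or has a left special successor. This must happen, because $\Gamma_n$ is strongly connected and has a right special vertex. Thus $M_n$ takes at most
\[
r\,(1+|\Sigma|)\,\big(P_x(n+1)-P_x(n)\big)
\]
values. By Cassaigne's theorem, this number is bounded.

\emph{The selection.} Take $d_n$ and $c_n$ from Lem.~\ref{lem:barrier}, and let
\[
S(u)=\{q\in I(u)\mid g(u,q)>d_{|u|}\}.
\]
Let $w$ be a defect of length $n+1$. For some $q\in I(w)$, one of the two moves into $(w,q)$ joins a selected pair to an unselected one. The chain makes that move with probability at least $\mu(w)/(2r)$, and then $M$ crosses the barrier. These events are disjoint for distinct $w$ of the same length. The cost of $S$ is therefore at most $2r\sum_nc_n$, which is finite.

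Finally, $A$ can be approximated by unions of cylinders, so $g(z(-n,0),q)$ tends to $\ind_A(z,q)$ almost everywhere by L\'evy's theorem. As $d_n\in(1/3,2/3)$, the sets $A_n(S)$ converge to $A$.
\end{proof}

For the one-state automaton, a selection is simply a set of factors, and we obtain a criterion for ergodicity.

\begin{corollary}
An invariant measure $\mu$ on a minimal shift of linear complexity is non-ergodic if and only if the factors can be coloured red and blue so that the following hold.
\begin{enumerate}
\item The sum of $\mu(w)$ is finite, where $w$ ranges over the factors whose colour differs from that of their longest proper prefix or suffix.
\item The measure of the red factors of length $n$ tends to a limit strictly between $0$ and $1$.
\end{enumerate}
\end{corollary}

\begin{remark}
Thm.~\ref{thm:main} explains the role of Condition (B). If $S$ has no defect of length $n+1$, then $A_n(S)$ is clopen and invariant, hence trivial by minimality. So a selection of density in $(0,1)$ has a defect of every large length. The numbers $\min_{u\in\Lang_n}\mu(u)$ are non-increasing, so under Condition (B) they are not summable, and the cost is infinite.
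\end{remark}

The hypothesis of linear complexity in Thm.~\ref{thm:dictionary}(2) is optimal. Our example imitates P\'olya's urn.

\begin{proposition}
\label{prop:sharp}
Let $\psi$ be positive, non-decreasing, and unbounded. There are a uniformly recurrent word $x$ with $P_x(n)=O(n\psi(n))$ and a non-ergodic invariant measure $\mu$ on $X$ such that, for the one-state automaton, every selection of finite cost has density $0$ or $1$.
\end{proposition}
\begin{proof}
We define blocks $B_k^0,\dots,B_k^k$ of a common length $h_k$. Let $B_1^0=0$ and $B_1^1=1$. For $0\le i\le k+1$, let
\[
W_k^i=(B_k^{i-1})^i\,(B_k^i)^{k+1-i},\qquad B_{k+1}^i=B_k^0\cdots B_k^k\,(W_k^i)^{N_k}.
\]
We call $B_k^0\cdots B_k^k$ the \emph{header}. It has the same length $\ell_k=(k+1)h_k$ as $W_k^i$. Choose $N_k\ge4^k$ so large that $\psi(h_{k+1})\ge(k+1)^3$. The word $x=\lim B_k^0$ is uniformly recurrent.

Let $h_k\le n\le h_{k+1}$. A factor of length $n$ is either a factor of some $(W_k^i)^\omega$, or it meets a header. In the latter case it is determined by its position relative to that header and by the types of two consecutive blocks of level $k+1$. Hence
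\[
P_x(n)\le(k+2)^2(n+2\ell_k)=O(n\psi(n)).
\]

The words $W_k^0,\dots,W_k^{k+1}$ together use all blocks of level $k$ equally often. So there is an invariant measure $\mu$, a limit of the empirical measures of the headers, under which the types are equally frequent at every level. By induction, the proportion of $1$s in $B_k^i$ is $\frac12+\lambda_k(\frac ik-\frac12)$, where $\lambda_k=\prod_{j<k}N_j/(N_j+1)\ge\frac12$. The proportion in $W_k^i$ is then $\frac12+\lambda_k(\frac i{k+1}-\frac12)$. Averages over windows of length $\ell_k$ therefore do not converge in measure to a constant, and $\mu$ is not ergodic.

Suppose that $S$ has finite cost and density in $(4\epsilon,1-4\epsilon)$, where $\epsilon>0$. Let $k$ be large and $\epsilon\ell_k/2\le n\le\epsilon\ell_k$. Consider the cycles of $\Gamma_n$ traced by $(W_k^i)^\omega$ for $\epsilon\le i/(k+1)\le1-\epsilon$. Consecutive cycles share a vertex, namely a factor of a power of $B_k^i$, so their union is connected. Its vertices have total measure at least $1-3\epsilon$, so they include both selected and unselected words. Hence some edge of the union is a defect. That edge has measure at least
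\[
\frac{N_k-1}{(k+2)h_{k+1}}\ge\frac1{2(k+2)\ell_k}.
\]
Summing over $n$ contributes at least $\epsilon/(5(k+2))$ to the cost. The ranges of $n$ are disjoint for distinct $k$, so the cost is infinite, a contradiction.
\end{proof}

\section{Preservation for Arnoux-Rauzy Words}

An \emph{Arnoux-Rauzy word} over $\Sigma$, where $|\Sigma|\ge2$, is a uniformly recurrent word with exactly one right special and one left special factor of each length, each of which can be extended by every letter on its special side. The binary ones are the Sturmian words.

We recall their structure \cite{arnoux-rauzy,justin-vuillon}. There is a \emph{directive sequence} $(i_k)_{k\ge0}$ of letters, in which every letter occurs infinitely often. Let $w_0=\varepsilon,w_1,\dots$ be the factors that are special on both sides. The return words to $w_k$ are words $v_{k,b}$ for $b\in\Sigma$, where $v_{0,b}=b$. Writing $v_k=v_{k,i_k}$, we have
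\begin{equation}
\label{eq:ar}
w_{k+1}=w_kv_k,\qquad
v_{k+1,b}=\begin{cases}v_{k,b}&\text{if }b=i_k,\\ v_{k,b}\,v_k&\text{otherwise.}\end{cases}
\end{equation}
Conversely, every such sequence directs an Arnoux-Rauzy word. Note that $w_k$ is both a prefix and a suffix of $w_{k+1}$. By induction $|v_{k,b}|\le|w_k|+1$, so consecutive occurrences of $w_k$ are at most $|w_k|+1$ apart.

\begin{theorem}
\label{thm:ar}
Every Arnoux-Rauzy word is stable.
\end{theorem}
\begin{proof}
We show that $\hat\mu$ is ergodic for every automaton and every invariant measure $\mu$. The one-state automaton then shows that $X$ is uniquely ergodic, and Lem.~\ref{lem:safe} concludes the proof.

Suppose that $A$ is invariant and $0<\hat\mu(A)<1$. Fix a positive $\epsilon$ smaller than $1/(144r)$, $\hat\mu(A)/6$, and $(1-\hat\mu(A))/6$. Choose a union $C$ of cylinders of some length $m\ge n_0$ with $\hat\mu(A\triangle C)<\epsilon$. From now on $k$ is large. Let $n_k=|w_k|-m$ and
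\[
F_k=\frac1{n_k}\sum_{0\le j<n_k}\ind_C\circ\hat T^{-j}.
\]
Since $A$ is invariant, $\|F_k\circ\hat T^j-\ind_A\|_1<\epsilon$ for all $j\in\Z$. The set $I=I(w_k)$ does not depend on $k$. For $q\in I$, the function $F_k$ is constant on $[w_k,q]$, with a value that we denote by $\phi_k(q)$. Let
\[
S_k=\{q\in I\mid\phi_k(q)>1/2\}.
\]

\emph{We claim that $S_{k+1}=S_k=S_k\cdot v_k$.} Fix $q\in I$, and let
\[
D=\bigcup_{0\le j\le n_k/4}\hat T^j[w_{k+1},\,q\cdot v_k].
\]
Consecutive occurrences of $w_{k+1}$ are at most $3n_k$ apart. So the projection of $D$ to $X$ has measure at least $1/12$, and $\hat\mu(D)\ge1/(12r)$. On $D$, the three functions
\[
F_{k+1},\qquad F_k,\qquad F_k\circ\hat T^{-|v_k|}
\]
are within $1/4$ of $\phi_{k+1}(q\cdot v_k)$, $\phi_k(q\cdot v_k)$, and $\phi_k(q)$, respectively. By Markov's inequality, the set on which one of them differs from $\ind_A$ by at least $1/4$ has measure less than $12\epsilon$. So it does not contain $D$. The three numbers thus lie on the same side of $1/2$, which proves the claim.

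Hence $S_k$ is a fixed set $S$ for all $k\ge k_0$, and it is preserved by every $v_k$ with $k\ge k_0$. Given a letter $b$, choose $k\ge k_0$ with $i_k=b$. By \eqref{eq:ar}, the word $v_k$ is $v_{k_0,b}$ followed by some of the words $v_{k_0},\dots,v_{k-1}$. So $v_{k_0,b}$ preserves $S$ too. By the transitivity in Lem.~\ref{lem:cover}, either $S=\emptyset$ or $S=I$.

On the other hand, the average of $\ind_C\circ\hat T^{-j}$ over $0\le j<3n_k$ is within $\epsilon$ of $\ind_A$ in $L^1$. So it exceeds $5/6$ at some point. This window contains the last $n_k$ positions of an occurrence of $w_k$, and the average over those positions exceeds $1/2$. Thus $S\ne\emptyset$. The same argument for the complement of $A$ gives $S\ne I$, a contradiction.
\end{proof}

It follows that no lower bound on the frequencies of the rarest factors is necessary for stability.

\begin{corollary}
For every sequence of positive numbers $\epsilon_n$, there is a stable word with $\min_{u\in\Lang_n}f_x(u)\le\epsilon_n$ for all large $n$. In particular, there are stable words that violate Condition (B).
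\end{corollary}
\begin{proof}
Take the directive sequence $a^{N_1}b^{N_2}c^{N_3}a^{N_4}\cdots$, and let $k_j=N_1+\dots+N_j$. The letter $e$ of block $j+2$ does not occur in blocks $j$ and $j+1$. The word $v_{k,e}$ is the only return word to $w_k$ that begins with $e$. By \eqref{eq:ar}, its frequency $f_x(w_ke)$ is unchanged by a step with $i_k\ne e$. Hence
\[
f_x(w_{k_{j-1}}e)=f_x(w_{k_{j+1}}e)\le1/|v_{k_{j+1},e}|\le1/N_{j+1}.
\]
So every length $n$ with $|w_{k_{j-1}}|<n\le|w_{k_j}|$ has a factor of frequency at most $1/N_{j+1}$. This range depends only on $N_1,\dots,N_j$, and we may choose $N_{j+1}$ as large as we wish.
\end{proof}

\section{Preservation Below Complexity $2n$}

\begin{theorem}
\label{thm:threshold}
A uniformly recurrent word with $\limsup_n P_x(n)/n<2$ satisfies Condition (B), and is therefore stable.
\end{theorem}
\begin{proof}
We may assume that $x$ is aperiodic, and that $P_x(n)\le(2-\delta)n$ for some $\delta>0$ and all large $n$. Call $n$ \emph{simple} if $P_x(n+1)-P_x(n)=1$. At all other $n$ the difference is at least $2$. So for large $N$, the interval $[\delta N/3,N]$ contains a simple number.

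Let $\mu$ be an invariant measure, and suppose that $\min_{u\in\Lang_n}\mu(u)=o(1/n)$. For large simple $n$, the graph $\Gamma_n$ has one right special vertex, and is the union of two simple cycles through it. Their lengths $\ell,\ell'$ are at most $2n$, and $\ell+\ell'>n$. Let $m\ge m'$ be the measures of their first edges, and call the cycles \emph{heavy} and \emph{light} accordingly. Every edge has measure $m$, $m'$, or $m+m'$. Hence $m\ell+m'\ell'=1$ and $m'=o(1/n)$.

The heavy cycle spells a periodic word $v^\omega$ with $|v|\le2n$. Let $\pi(N)$ be the total measure of the length-$N$ factors of $v^\omega$. A path that is not contained in the heavy cycle either starts with an edge outside it, or uses the first edge of the light cycle. Thus for $N>n$,
\begin{equation}
\label{eq:periodic}
\pi(N)\ge1-(2n+N)\,m' .
\end{equation}

Fix a large simple $n$, together with $v$ and $\pi$. The function $\pi$ is non-increasing, and it is eventually zero because $x$ is uniformly recurrent and aperiodic. Let $N$ be largest with $\pi(N)\ge1/2$. By \eqref{eq:periodic}, $N/n\to\infty$ as $n\to\infty$.

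Choose a simple $n'\in[\delta N/6,N/2]$. Some length-$N$ factor of $v^\omega$ lies in $\Lang$, so $v^\omega$ traces a simple cycle of length at most $|v|$ in $\Gamma_{n'}$. This must be one of the two cycles of $\Gamma_{n'}$. If it were the light one, the heavy one would be longer than $n'-|v|$, and we would get
\[
\pi(n'+1)\le\frac{2|v|}{n'-|v|}<\frac12,
\]
which is false. So it is the heavy one. But then \eqref{eq:periodic} at level $n'$ gives $\pi(N+1)=1-o(1)$, contrary to the choice of $N$.
\end{proof}

The constant $2$ is optimal in a strong sense, as the next theorem shows. A \emph{free counter} of an automaton consists of a set $Q'$ of at least two reachable states and words $u,v$ with $uv\ne vu$, such that $v$ permutes $Q'$ cyclically and $u$ fixes each state of $Q'$. Counter-free automata have none, so the theorem gives the exact boundary of the phenomenon found for them in \cite[Sec.~5]{source}.

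\begin{theorem}
\label{thm:automata}
The following are equivalent for an automaton $\A$.
\begin{enumerate}
\item $\A$ has no free counter.
\item $\A$ is safe for every word that has a uniformly recurrent suffix and uniform frequencies.
\item $\A$ is safe for every such word with $P_x(n)\le2n+O(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). To prove (2), we pass to the uniformly recurrent suffix, which we may assume aperiodic. Suppose $r\ge2$, and take a factor $w$ with $|w|\ge n_0$. By Lem.~\ref{lem:cover}, some return word $v$ to $w$ moves a state of $I(w)$. By aperiodicity there is another return word $v'$, and $u=(v')^{r!}$ fixes $I(w)$ pointwise. This gives a free counter. So $r=1$, and $\hat X$ is a copy of $X$. Thus (2) holds, and (3) is a special case.

Now suppose that $(Q',u,v)$ is a free counter. Replacing $v$ by a power and shrinking $Q'$, we may assume that $m=|Q'|$ is prime. We first recall the construction of Veech and Sataev \cite{veech,sataev}.

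Choose an irrational $\alpha$ and positive integers $n_k$ such that the fractional parts $\delta_k$ of $n_k\alpha$ satisfy $m\sum_kn_k\delta_k<1$. Let $\beta=m\sum_k\delta_k$. Subsequences give uncountably many values of $\beta$, so we may assume $\beta\notin\Z+\Z\alpha$. Let $z(n)=\ind_{[0,\beta)}(n\alpha\bmod1)$. This word is uniformly recurrent and has uniform frequencies \cite[Sec.~3]{source}.

The interval $[0,\beta)$ is a disjoint union of intervals $J_k+in_k\alpha$ with $0\le i<m$, where $J_k$ has length $\delta_k$. Modulo $m$, we have
\[
\sum_{i<m}\ind_{J_k+in_k\alpha}=\sum_{i<m}\big(\ind_{J_k+in_k\alpha}-\ind_{J_k}\big)=h_k(\cdot+\alpha)-h_k,
\]
where $h_k$ is supported on $mn_k$ translates of $J_k$. By the Borel-Cantelli lemma, $h=\sum_kh_k$ is defined almost everywhere, and
\begin{equation}
\label{eq:coboundary}
\ind_{[0,\beta)}=h(\cdot+\alpha)-h\pmod m .
\end{equation}

Consider the automaton that counts $1$s modulo $m$. On $z$, each $I(w)$ is a coset of a subgroup of $\Z/m\Z$, so $r$ is $1$ or $m$. If $r=1$, then $I$ defines a step function that solves \eqref{eq:coboundary} outside a finite set. This is impossible: along the orbit $\beta+\Z\alpha$, the jumps of the right side would sum to $0$, while those of the left side sum to $-1$. So $r=m$. The graph of $h$ is an invariant set of measure $1/m$, and the counting automaton is unsafe for $z$.

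Let $\tau(0)=u$ and $\tau(1)=v$. Let $x=t\,\tau(z)$, where $t$ leads from the initial state into $Q'$. Then $x$ has a uniformly recurrent suffix and uniform frequencies.

To bound $P_x$, note that a factor of $\tau(z)$ is determined by its length and by a pair, consisting of a point of the circle and an offset in the corresponding word $u$ or $v$. The pairs form $|u|+|v|$ arcs. Two pairs in the same arc give the same length-$n$ factor, unless they are separated by a pair that reaches $(0,0)$ or $(\beta,0)$ within $n$ steps. There are at most $2n$ of those, so $P_x(n)\le2n+O(1)$.

Since $u$ and $v$ do not commute, they form a code with finite deciphering delay, and so $\tau(z)$ is aperiodic. A non-erasing substitution on two letters is recognisable at aperiodic points \cite[Thm.~3.1]{bsty}. Hence a window of bounded radius in $\tau(z)$ determines the block boundaries and the letters of $z$. Up to a prefix and a renaming of states, the run of the counting automaton on $z$ is thus obtained from the run of $\A$ on $x$ by a sliding block code followed by erasing. These operations preserve uniform frequencies. So $\A$ is unsafe for $x$, and (3) fails.
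\end{proof}

\section{Preservation of Closed Forms}

By \eqref{eq:output}, every frequency in the output of a safe transducer is a quotient of two rational linear combinations of frequencies of $x$. The difficulty is to \emph{find} this expression. It amounts to computing the sets $I(u)$, and is the problem of minimal cobounding maps discussed in \cite[Sec.~8]{source}.

The \emph{extension graph} of a factor $u$ is the bipartite graph that joins a left extension $a$ to a right extension $b$ whenever $aub\in\Lang$. A word is \emph{dendric} if all these graphs are trees. Arnoux-Rauzy words are dendric.

\begin{theorem}
\label{thm:closed}
Let $x$ be effectively uniformly recurrent, and suppose that all its sufficiently long factors have connected extension graphs. Given a word $v$ and a transducer $\A$ that is safe for $x$ and has infinite output, we can compute an expression for $f_{\A(x)}(v)$ as a quotient of two rational linear combinations of frequencies of $x$. For an effectively uniformly recurrent Arnoux-Rauzy word, this applies to every transducer with infinite output.
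\end{theorem}
\begin{proof}
Let $Q$ be the set of states, and let $K(u)=Q\cdot u$, so that $I(u)\subseteq K(u)$. Extending $u$ cannot increase $|K(u)|$. So we can search for a length $n$, beyond which all extension graphs are connected, such that $|K|$ is constant on $\Lang_n\cup\Lang_{n+1}$. For $u\in\Lang_n$, we then have $K(au)=K(u)$, and $b$ maps $K(u)$ bijectively onto $K(ub)$, whenever these extensions are factors. By induction on the length, $K(w)$ equals $K$ of the length-$n$ suffix of $w$, so the same holds for all longer factors.

Call a length $k$ \emph{good} if the two equalities of Lem.~\ref{lem:cover} hold for all $u\in\Lang_k$. All large lengths are good. Suppose that $k+1$ is good, where $k\ge n$, and let $u\in\Lang_k$. If $aub,a'ub\in\Lang$, then
\[
I(au)\cdot b=I(aub)=I(ub)=I(a'ub)=I(a'u)\cdot b .
\]
As $b$ is injective on $K(u)$, we get $I(au)=I(a'u)$. The extension graph is connected, so all the sets $I(au)$ coincide, and they equal their union $I(u)$. The displayed equation now gives $I(ub)=I(u)\cdot b$. Thus $k$ is good, and we may take $n_0=n$.

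Form the finite graph whose vertices are the pairs $(u,q)$ with $u\in\Lang_n$ and $q\in K(u)$. Join $(u,q)$ to $(u',q\cdot b)$ for every edge $ub=au'$ of $\Gamma_n$. The pairs with $q\in I(u)$ form a union of connected components. From time $n$ onwards, the run follows a path in this graph, and these are exactly the pairs it visits infinitely often. So they form the component of $(x(0,n),q_n)$, which we can compute.

We now know $\hat X$, and $\hat\mu[u,q]=f_x(u)/r$. We can search for a length beyond which every run in $\hat X$ prints at least $|v|$ letters, and then evaluate \eqref{eq:output}. The last claim follows from Thm.~\ref{thm:ar}.
\end{proof}

Without a hypothesis on extension graphs, there is no such algorithm.

\begin{theorem}
\label{thm:no-closed}
There is an effectively uniformly recurrent word $x$ with the following properties.
\begin{enumerate}
\item It satisfies Condition (B), and its frequencies are rational numbers that can be computed exactly.
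\item It is undecidable whether a given letter has a given rational frequency in the run of a given permutation automaton on $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $p_1,p_2,\dots$ be a computable sequence of distinct odd primes whose range is undecidable. Define
\[
\sigma_p(0)=0\,01\,0^{p-2}1^{p-1},\qquad\sigma_p(1)=0\,10\,0^{p-2}1^{p-1}.
\]
Let $B_k^i=\sigma_{p_1}\cdots\sigma_{p_k}(i)$, let $h_k=\prod_{j\le k}2p_j$ be its length, and let $x=\lim B_k^0$. Each block of level $k+1$ contains $B_k^0$ and $B_k^1$ equally often.

The two blocks of level $k$ differ only at positions in $[h_{k-1},3h_{k-1})$. A window of length $h_k/2$ meets at most one such zone. Its content is thus determined by its position modulo $h_k$ and by the type of one block, and each of these $2h_k$ possibilities has frequency $1/(2h_k)$. This proves item (1), as well as effective uniform recurrence.

For an odd prime $p$, consider the automaton that counts positions modulo $p$. It is safe by Condition (B). We claim that all letters $(j,1)$ of its run have frequency $1/(2p)$ if and only if $p$ is not among the $p_k$. Item (2) then follows.

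Suppose that $p$ is not among the $p_k$. Since $B_k^0B_k^0$ occurs infinitely often, every $I(w)$ contains two states that differ by some $h_k$, which is coprime to $p$. So $r=p$, and the frequencies are $1/(2p)$.

Suppose that $p=p_k$. Let $\zeta=e^{2\pi\mathrm{i}/p}$, and write $\hat B=\sum_tB(t)\zeta^t$ for a binary word $B$. For $j\le k$, the number $\omega_j=\zeta^{h_{j-1}}$ is a primitive $p$-th root of unity. The differences $D_j=\hat B_j^1-\hat B_j^0$ satisfy $D_0=1$ and $D_j=(\omega_j-\omega_j^2)D_{j-1}$, so $D_{k-1}\ne0$. Using $\sum_{t<p}\omega_k^t=0$, we compute
\[
\hat B_k^0+\hat B_k^1=(\omega_k+\omega_k^2-2)\,D_{k-1}\ne0 .
\]
As $p$ divides $h_k$, the mean of $x(n)\zeta^n$ is this number divided by $2h_k$. So the $p$ frequencies are not all equal.
\end{proof}

Our last result concerns families of words. Given a seed letter $s_0$, a sequence of substitutions $(\sigma_n)$ \emph{generates} the word $\lim\sigma_1\cdots\sigma_n(s_0)$. Acceptance by $\omega$-automata can be decided for $S$-adic families \cite{bkv}. Safety cannot.

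\begin{theorem}
\label{thm:undecidable}
The following problem is undecidable. We are given a finite set of substitutions and an $\omega$-regular set of sequences of them, all of which generate uniformly recurrent words with uniform frequencies. Is the automaton that counts a given letter modulo $2$ safe for all these words?
\end{theorem}
\begin{proof}
Consider a probabilistic automaton with input alphabet $\Gamma$, state set $R$, initial state $s_0$, and rational transition matrices $M_a$. Let $\mathrm{acc}(w)$ be the probability that it accepts $w$. It is undecidable whether $\sup_w\mathrm{acc}(w)=1$ \cite{gimbert-oualhadj}. A subset construction decides whether $\mathrm{acc}(w)=1$ for some $w$, so we may assume that this never happens.

We work over $R\cup\{c\}$, and all substitutions fix $c$. Let $L$ be a common denominator of the transition probabilities. For $a\in\Gamma$, let $\sigma_a(s)$ be a word in $R^L$ with $L\cdot M_a(s,s')$ occurrences of each $s'$. Let
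\[
\sigma_\#(s)=\begin{cases}s_0s_0s_0s_0&\text{if $s$ is accepting,}\\ s_0\,c\,s_0s_0\,c\,s_0&\text{otherwise.}\end{cases}
\]
We allow the sequences indexed by $(\#\Gamma^*)^\omega$. Write such a sequence as $\#\tilde w_1\#\tilde w_2\cdots$, where $\tilde w_k$ is the reversal of $w_k$.

Let $B_k$ be the image of $s_0$ under the first $k$ segments. Then $B_k$ is a concatenation of the words $B_{k-1}^4$ and $B_{k-1}cB_{k-1}^2cB_{k-1}$, and the former occurs in proportion $\mathrm{acc}(w_k)$. For every $k$, the generated word consists of copies of $B_k$ separated by at most one $c$. So it is uniformly recurrent and has uniform frequencies.

Count the letter $c$ modulo $2$, and let $B_k^+$ and $B_k^-$ be the runs on $B_k$ from the even and the odd state. Each $B_k$ contains an even number of $c$s. Hence, for $j<k$, the proportion of $B_j^+$ minus that of $B_j^-$ among the level-$j$ blocks of $B_k^\pm$ is
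\[
\pm\prod_{j<i\le k}\mathrm{acc}(w_i).
\]
If $\sup_w\mathrm{acc}(w)<1$, this tends to $0$ as $k\to\infty$ for every $j$, and the run has uniform frequencies. Otherwise, choose the $w_i$ so that $\prod_i\mathrm{acc}(w_i)>1/2$. Then more than three quarters of the letters $s_0$ are read in the even state in $B_k^+$, and fewer than a quarter in $B_k^-$. Both runs occur, because $\mathrm{acc}(w_{k+1})<1$. So the automaton is unsafe.
\end{proof}

\section{Discussion}

Our criterion settles the preservation of uniform frequencies for words of linear complexity. It does not reach beyond them, and Prop.~\ref{prop:sharp} shows that summable defects no longer describe invariant sets there. In particular, we obtain nothing for toric words of dimension two and higher, whose complexity is typically superlinear. Is every cubic billiard word with rationally independent letter frequencies stable?

Thm.~\ref{thm:undecidable} shows that safety cannot be decided for arbitrary $S$-adic families. The substitutions in its proof are far from invertible, which suggests a narrower problem. Given an automaton and a permutation, can we decide whether the automaton is safe for all uniquely ergodic interval exchanges with that permutation? Thm.~\ref{thm:main} turns this into a question about paths in a Rauzy diagram along which certain weights are summable.

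Finally, the word of Thm.~\ref{thm:no-closed} is built from substitutions of unbounded length. We do not know whether closed forms can always be computed for effectively linearly recurrent words.

\begin{thebibliography}{99}

\bibitem{arnoux-rauzy}
P.~Arnoux and G.~Rauzy.
Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$.
\emph{Bull. Soc. Math. France} 119, 1991.

\bibitem{source}
V.~Berth\'e, H.~Goulet-Ouellet, T.~Karimov, D.~Perrin, and M.~Vahanwala.
Preservation theorems for transducer outputs.
arXiv:2606.30013, 2026.

\bibitem{density}
V.~Berth\'e, H.~Goulet-Ouellet, C.-F.~Nyberg-Brodda, D.~Perrin, and K.~Petersen.
Density of group languages in shift spaces.
Preprint, 2024.

\bibitem{bkv}
V.~Berth\'e, T.~Karimov, and M.~Vahanwala.
Automata on $S$-adic words.
In \emph{ICALP}, 2025.

\bibitem{bsty}
V.~Berth\'e, W.~Steiner, J.~Thuswaldner, and R.~Yassawi.
Recognizability for sequences of morphisms.
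\emph{Ergodic Theory Dynam. Systems} 39, 2019.

\bibitem{bkk}
S.~Bezuglyi, O.~Karpel, and J.~Kwiatkowski.
Exact number of ergodic invariant measures for Bratteli diagrams.
\emph{J. Math. Anal. Appl.} 480, 2019.

\bibitem{bkms}
S.~Bezuglyi, J.~Kwiatkowski, K.~Medynets, and B.~Solomyak.
Finite rank Bratteli diagrams: structure of invariant measures.
\emph{Trans. Amer. Math. Soc.} 365, 2013.

\bibitem{bosh84}
M.~Boshernitzan.
A unique ergodicity of minimal symbolic flows with linear block growth.
\emph{J. Analyse Math.} 44, 1984.

\bibitem{bosh92}
M.~Boshernitzan.
A condition for unique ergodicity of minimal symbolic flows.
\emph{Ergodic Theory Dynam. Systems} 12, 1992.

\bibitem{cassaigne}
J.~Cassaigne.
Special factors of sequences with linear subword complexity.
In \emph{Developments in Language Theory II}, World Scientific, 1996.

\bibitem{cheung-eskin}
Y.~Cheung and A.~Eskin.
Slow divergence and unique ergodicity.
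Preprint, 2007.

\bibitem{damanik-lenz}
D.~Damanik and D.~Lenz.
Zero-measure Cantor spectrum for Schr\"odinger operators with low-complexity potentials.
\emph{J. Math. Pures Appl.} 85, 2006.

\bibitem{damron-fickenscher}
M.~Damron and J.~Fickenscher.
On the number of ergodic measures for minimal shifts with eventually constant complexity growth.
\emph{Ergodic Theory Dynam. Systems} 37, 2017.

\bibitem{gimbert-oualhadj}
H.~Gimbert and Y.~Oualhadj.
Probabilistic automata on finite words: decidable and undecidable problems.
In \emph{ICALP}, 2010.

\bibitem{guenais-parreau}
M.~Guenais and F.~Parreau.
Valeurs propres de transformations li\'ees aux rotations irrationnelles par des fonctions en escalier.
arXiv:math/0605250, 2006.

\bibitem{justin-vuillon}
J.~Justin and L.~Vuillon.
Return words in Sturmian and episturmian words.
\emph{Theor. Inform. Appl.} 34, 2000.

\bibitem{masur-smillie}
H.~Masur and J.~Smillie.
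Hausdorff dimension of sets of nonergodic measured foliations.
\emph{Ann. of Math.} 134, 1991.

\bibitem{pritykin}
Yu.~Pritykin.
Finite-automaton transformations of strictly almost-periodic sequences.
\emph{Math. Notes} 80, 2006.

\bibitem{sataev}
E.~A.~Sataev.
On the number of invariant measures for flows on orientable surfaces.
\emph{Math. USSR-Izv.} 9, 1975.

\bibitem{sonin87}
I.~M.~Sonin.
Theorem on separation of jets and some properties of random sequences.
\emph{Stochastics} 21, 1987.

\bibitem{sonin96}
I.~M.~Sonin.
The asymptotic behaviour of a general finite nonhomogeneous Markov chain (the decomposition-separation theorem).
In \emph{Statistics, Probability and Game Theory}, IMS Lecture Notes 30, 1996.

\bibitem{veech}
W.~A.~Veech.
Strict ergodicity in zero dimensional dynamical systems and the Kronecker-Weyl theorem mod 2.
\emph{Trans. Amer. Math. Soc.} 140, 1969.

\end{thebibliography}

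\end{document}
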